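\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\let\div\relax
\DeclareMathOperator\div{div}
\DeclareMathOperator\curl{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ee}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\lec}{\lesssim}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\step}[1]{\medskip\noindent\texttt{Step #1.}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Weak $L^3$ control of axisymmetric NSE by two barriers]{Weak $L^3$ control of axisymmetric Navier--Stokes solutions via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O\.za\'nski and Palasek proved that an axisymmetric solution of the $3$D incompressible Navier--Stokes equations whose weak $L^3$ norm stays below $A$ is bounded, with all its derivatives, by a double exponential of a power of $A$. We give a short proof of this theorem, in the form $\|\na^j u(t)\|_{L^\infty(\R^3)}\leq t^{-(1+j)/2}\exp\exp(C_jA^8)$. The weak $L^3$ norm is used only to bound the total speed $\int\|u(t)\|_{L^\infty}\,\d t$. The rest of the proof is the maximum principle, applied with two explicit barriers.
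\end{abstract}

\maketitle

\section{Introduction}

We study the incompressible Navier--Stokes equations in $\R^3$,
\begin{equation}\label{NSE}
\begin{cases}
\p_t u-\Delta u+(u\cdot\na)u+\na p=0,\\
\div u=0,
\end{cases}
\end{equation}
on a time interval $[0,T]$. Escauriaza, Seregin, and \v{S}ver\'ak \cite{ess} showed that a solution cannot blow up while its $L^3$ norm remains bounded. Tao \cite{tao} turned this into an estimate: if the $L^3$ norm is at most $A$, then $t^{1/2}\|u(t)\|_\infty$ is at most a triple exponential of a power of $A$. Palasek \cite{palasek} removed one exponential for axisymmetric solutions, and Feng, He, and Wang \cite{fhw} treated the Lorentz spaces $L^{3,q}$ with $q<\infty$.

\subsection{The weak $L^3$ norm and axial symmetry}

These results do not reach the space $L^{3,\infty}$, which contains the self-similar profile $|x|^{-1}$. More is known when $u$ is axisymmetric, that is, when
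\[
u=u_re_r+u_\theta e_\theta+u_3e_3
\]
in cylindrical coordinates, with $u_r,u_\theta,u_3$ independent of $\theta$. For such solutions, blow-up under pointwise Type~I bounds was excluded by Chen, Strain, Tsai, and Yau \cite{csty1,csty2} and by Koch, Nadirashvili, Seregin, and \v{S}ver\'ak \cite{knss}. Blow-up under scale-invariant local energy bounds was excluded by Seregin \cite{seregin}. O\.za\'nski and Palasek \cite{op} then obtained a double exponential estimate in terms of the $L^{3,\infty}$ norm alone.

Their proof first shows that the swirl $\Theta\coloneqq ru_\theta$ is H\"older continuous at the axis, by tracking the constants in the Harnack theory of Nazarov and Ural'tseva \cite{nu}. It then carries out the energy method of Chen, Fang, and Zhang \cite{cfz} for $\omega_r/r$ and $\omega_\theta/r$, where $\omega\coloneqq\curl u$, in spaces that are uniformly local in $x_3$. This requires pointwise decay away from the axis, bounds on second derivatives, a quantified Hardy inequality, localized estimates for the bilaplacian, and a final bootstrap. The purpose of this paper is to give a proof which needs none of these ingredients.

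\subsection{The main theorem}

We prove the following, which is \cite[Theorem~1.1]{op} with an explicit power of $A$. Classical solutions are defined in Section~\ref{sec_classical}.

\begin{thm}[Main result]\label{thm_main}
Let $A\geq1$, and let $u$ be a classical axisymmetric solution of \eqref{NSE} on $[0,T]$ such that
\begin{equation}\label{weakL3}
\|u\|_{L^\infty([0,T];L^{3,\infty}(\R^3))}\leq A.
\end{equation}
Then, for every $j\geq0$ and $t\in(0,T]$,
\[
\|\na^ju(t)\|_{L^\infty(\R^3)}\leq t^{-\frac{1+j}2}\exp\exp(C_jA^8),
\]
where $C_j$ depends only on $j$.
\end{thm}

For $A\geq2$ we have $C_jA^8\leq A^{O_j(1)}$, which is the form stated in \cite{op}. We use \eqref{weakL3} only once, to show that $u$ has \emph{bounded total speed},
\begin{equation}\label{speed}
\int_s^t\|u(t')\|_\infty\,\d t'\leq K(t-s)^{\frac12}\qquad\text{for all }0\leq s\leq t\leq T,
\end{equation}
with $K\sim A^4$ (see Proposition~\ref{prop_speed}). This property alone controls an axisymmetric solution.

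\begin{thm}[Control by the total speed]\label{thm_speed}
There is an absolute constant $K_0\geq2$ such that every classical axisymmetric solution of \eqref{NSE} satisfying \eqref{speed} with $K\geq K_0$ obeys
\[
\|u(t)\|_\infty\leq t^{-\frac12}\exp\exp(4K^2)\qquad\text{for all }t\in(0,T].
\]
\end{thm}

We note that the Type~I bound $\|u(t)\|_\infty\leq M(T-t)^{-1/2}$ implies \eqref{speed} with $K=2M$, so Theorem~\ref{thm_speed} gives an explicit estimate in that case as well.

The point of \eqref{speed} is that, in time $\tau$, the flow moves no particle further than $K$ times the diffusion length $\tau^{1/2}$. Hence the transport term can be absorbed by a barrier that depends only on $r$ and $t$, whatever the flow does in the $x_3$ direction. One such barrier shows that the swirl decays like $t^{-\gamma/2}$, where $\gamma=\ee^{-3K^2}$ (Proposition~\ref{prop_swirl}). A second one shows that $\omega_\theta$ stays small if it starts small and $u_\theta$ is small (Proposition~\ref{prop_vort}).

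To conclude, we rescale so that $t^{1/2}\|u(t)\|_\infty$ is maximal at a time $t_*$ with $\|u(t_*)\|_\infty=1$, and we suppose that $t_*$ is very large. Then $u_\theta$ is small near $t_*$ by the first barrier. By \eqref{speed} the whole solution is small at some earlier time, and so $\omega_\theta(t_*)$ is small by the second barrier. This is incompatible with $\|u(t_*)\|_\infty=1$.

\subsection{A comparison with earlier arguments}

The closest precedent for the first barrier is the recent work of Q.~S.~Zhang \cite{zhang} on the condition $u_r\geq-C(T-t)^{-1/2}$. He compares $\Theta$ with the solution of a one-dimensional equation whose drift depends only on time, removes the drift by a translation in $r$, and applies boundary regularity theory in the resulting moving domain. We borrow the one-dimensional comparison and the translation. What we add is that they need only \eqref{speed}, which makes them available under \eqref{weakL3}, and that an elementary formula can replace the boundary regularity theory.

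Rescaling at the maximum of $|u|$, so that the swirl becomes small and the equation for $\omega_\theta$ takes over, is the strategy of \cite{knss} and \cite[Appendix]{csty2}; see also \cite{civ}. Our second barrier is a bounded version of the maximum principle for $\omega_\theta/r$, the quantity behind the swirl-free theory \cite{lady,uy}. The bound \eqref{speed} lets us start it from a time at which the solution is already small, so that no Liouville theorem or decay estimate for $\omega_\theta/r$ is needed.

The total speed estimate for finite energy solutions goes back to Foias, Guillop\'e, and Temam \cite{fgt}; see also \cite[Proposition~9.1]{tao_loc}. Its scale-invariant form \eqref{speed} is due to Tao \cite{tao} in $L^3$, and it appears in \cite{fhw,op} for Lorentz spaces. We include a direct proof. As in \cite{bs,tao}, it starts by subtracting the heat flow from $u$.

\subsection{Organization of the paper}

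Section~\ref{sec_prelims} lists the standard facts that we quote and proves two elementary lemmas. Section~\ref{sec_speed} derives \eqref{speed} from \eqref{weakL3}, and Section~\ref{sec_barriers} constructs the two barriers. Both theorems are proved in Section~\ref{sec_proof}.

\section{Preliminaries}\label{sec_prelims}

We write $\|\cdot\|_p$ for the $L^p(\R^3)$ norm, and $X\lec Y$ if $X\leq CY$ with an absolute constant $C$. A subscript indicates that $C$ depends on a parameter. Throughout,
\[
m(t)\coloneqq\|u(t)\|_\infty.
\]

\subsection{Classical solutions}\label{sec_classical}

Let $\mathbb P$ be the Leray projection. The operator $\ee^{t\Delta}\mathbb P\div$ is convolution with a kernel $G_t$ which satisfies $|G_t(x)|\lec(t+|x|^2)^{-2}$, see \cite[Section~3]{knss}. In particular,
\begin{equation}\label{oseen}
\|G_t\|_1\lec t^{-\frac12}\qquad\text{and}\qquad\|G_t\|_\infty\lec t^{-2}.
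\end{equation}
By a \emph{classical solution} on $[0,T]$ we mean a smooth solution of \eqref{NSE} such that $u$ and each of its derivatives are bounded on $[0,T]\times\R^3$, and
\begin{equation}\label{duhamel}
u(t)=\ee^{(t-s)\Delta}u(s)-\int_s^tG_{t-t'}*(u\otimes u)(t')\,\d t'\qquad\text{for }0\leq s\leq t\leq T.
\end{equation}
We do not assume finite energy. The function $m$ is continuous, and \eqref{weakL3}, when assumed, holds at every time by Fatou's lemma. The scaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$ preserves \eqref{weakL3}, \eqref{speed}, and the quantity $\sup_t t^{1/2}m(t)$.

We use the short-time smoothing estimate for bounded data \cite[Proposition~4.1]{knss} in the following form. For each $j\geq0$ there is $c_j\in(0,1)$ such that, if $m(s)\leq\lambda$ and $t\coloneqq s+c_j\lambda^{-2}\leq T$, then
\begin{equation}\label{smoothing}
\|\na^iu(t)\|_\infty\lec_j\lambda^{1+i}\qquad\text{for }0\leq i\leq j.
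\end{equation}
The same proposition shows that a solution of \eqref{duhamel} which is bounded on $[\delta,T]\times\R^3$ for every $\delta>0$ is classical on each $[\delta,T]$. Letting $\delta\to0$, our theorems extend to all such solutions. In particular they cover the strong solutions considered in \cite{op,tao}.

\subsection{Lorentz spaces}

We use the quasinorms
\[
\|f\|_{L^{3,\infty}}\coloneqq\sup_{\mu>0}\mu\,|\{|f|>\mu\}|^{\frac13},\qquad
\|f\|_{L^{6,2}}^2\coloneqq\int_0^\infty|\{|f|^2>\mu\}|^{\frac13}\,\d\mu.
\]
The H\"older and Young inequalities in Lorentz spaces \cite{oneil} give
\begin{gather}
\|fg\|_2\lec\|f\|_{L^{3,\infty}}\|g\|_{L^{6,2}},\label{holder}\\
t^{\frac12}\|\ee^{t\Delta}f\|_\infty+t^{\frac14}\|\ee^{t\Delta}f\|_{L^{6,2}}\lec\|f\|_{L^{3,\infty}},\label{heat}
\end{gather}
as well as the Sobolev inequality
\begin{equation}\label{sobolev}
\|f\|_{L^{6,2}}\lec\|\na f\|_2\qquad\text{for }f\in H^1(\R^3).
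\end{equation}

\subsection{Cylindrical coordinates}

A smooth axisymmetric vector field $v$ satisfies $r(e_\theta\cdot\na)v=v_re_\theta-v_\theta e_r$, and so
\begin{equation}\label{axis}
|v_r|,\,|v_\theta|\leq r|\na v|.
\end{equation}
We will apply this to $u$, $\omega$, and $\p_3u$. It shows in particular that $u_\theta$ and $\omega_\theta$ extend continuously by zero to the axis. These two components determine $u$ up to its low frequencies, in the following sense.

\begin{lem}[Recovering the velocity]\label{lem_recover}
Let $u$ be a smooth, axisymmetric, divergence-free vector field with $u$ and $\na u$ bounded. Then, for every $\rho>0$,
\[
\|u\|_\infty\lec\|\ee^{\rho^2\Delta}u\|_\infty+\|u_\theta\|_\infty+\rho\|\omega_\theta\|_\infty.
\]
\end{lem}

\begin{proof}
The field $b\coloneqq u-u_\theta e_\theta$ is Lipschitz by \eqref{axis}, and it satisfies $\div b=0$ and $\curl b=\omega_\theta e_\theta$. Thus $-\Delta b=\curl(\omega_\theta e_\theta)$ as distributions, which gives
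\[
u=\ee^{\rho^2\Delta}u+(1-\ee^{\rho^2\Delta})(u_\theta e_\theta)+\int_0^{\rho^2}\curl\ee^{\tau\Delta}(\omega_\theta e_\theta)\,\d\tau.
\]
The claim follows from $\|\ee^{\tau\Delta}f\|_\infty+\tau^{1/2}\|\na\ee^{\tau\Delta}f\|_\infty\lec\|f\|_\infty$.
\end{proof}

\subsection{A comparison principle}

If $u$ is a classical axisymmetric solution then, off the axis,
\begin{align}
\cL_1\Theta&=0,&\cL_1&\coloneqq\p_t+u\cdot\na-\Delta+\frac2r\p_r,\label{swirl_pde}\\
\cL_2\,\omega_\theta&=\frac{2u_\theta\p_3u_\theta}r,&\cL_2&\coloneqq\p_t+u\cdot\na-\Delta+\frac1{r^2}-\frac{u_r}r,\label{vort_pde}
\end{align}
see \cite[Section~5]{knss}, for example.

\begin{lem}[Comparison]\label{lem_comp}
Let $\cL\in\{\cL_1,\cL_2\}$. Let $f$ and $W\geq0$ be continuous on $[s,t_*]\times\R^3$ and, off the axis, $C^1$ in time and $C^2$ in space. Suppose that $f$ vanishes on the axis and that $f/(1+|x|)$ is bounded. If $|f|\leq W$ at time $s$ and $|\cL f|\leq\cL W$ off the axis, then $|f|\leq W$ on $[s,t_*]\times\R^3$.
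\end{lem}

\begin{proof}
Both $u$ and $u_r/r$ are bounded, so $q\coloneqq\ee^{\Lambda t}(1+|x|^2)$ satisfies $\cL q>0$ if $\Lambda$ is large. Given $\eta>0$, the function $Z\coloneqq W\pm f+\eta q$ is positive at time $s$, on the axis, and for large $|x|$, and $\cL Z>0$ off the axis. If $Z$ had a zero, then at an earliest one we would have $\na Z=0$, $\Delta Z\geq0$, and $\p_tZ\leq0$, and hence $\cL Z\leq0$. Thus $Z>0$, and we let $\eta\to0$.
\end{proof}

\section{The bounded total speed estimate}\label{sec_speed}

This section does not use axial symmetry.

\begin{prop}[Bounded total speed]\label{prop_speed}
A classical solution satisfying \eqref{weakL3} with $A\geq1$ satisfies \eqref{speed} with $K=CA^4$, where $C$ is an absolute constant.
\end{prop}

\begin{proof}
By translation in time and scaling it suffices to show that $\int_0^1m\lec A^4$. We write $u=v+w$, where $v(t)\coloneqq\ee^{t\Delta}u(0)$. By \eqref{heat},
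\begin{equation}\label{v_bounds}
\int_0^1\|v\|_\infty\,\d t\lec A\qquad\text{and}\qquad\int_0^1\|v\|_{L^{6,2}}^2\,\d t\lec A^2.
\end{equation}

\step{1} We show that $\int_0^1\|u\|_{L^{6,2}}^2\,\d t\lec A^4$.

\medskip
Since $L^{3,\infty}\cap L^\infty\subset L^4$, we have $u\otimes u\in L^\infty_tL^2_x$. By \eqref{duhamel}, $w$ solves the Stokes system with zero initial data and force $-\div(u\otimes u)$. Hence $w\in C_tL^2_x\cap L^2_tH^1_x$, and
\[
\frac12\|w(1)\|_2^2+\int_0^1\|\na w\|_2^2\,\d t=\int_0^1\!\!\int u\cdot(u\cdot\na)w\,\d x\,\d t=\int_0^1\!\!\int v\cdot(u\cdot\na)w\,\d x\,\d t.
\]
Here we used that $\int u\cdot\na|w|^2\,\d x=0$, which holds because $u$ is bounded and divergence-free and $|w|^2\in W^{1,1}$. The Cauchy--Schwarz inequality, \eqref{holder}, and \eqref{v_bounds} now give
\[
\int_0^1\|\na w\|_2^2\,\d t\leq\int_0^1\big\||u||v|\big\|_2^2\,\d t\lec A^2\int_0^1\|v\|_{L^{6,2}}^2\,\d t\lec A^4,
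\]
and the claim of this step follows from \eqref{sobolev} and \eqref{v_bounds}.

\step{2} We show that $\int_0^1\|w\|_\infty\,\d t\lec A^4$, which, together with \eqref{v_bounds}, completes the proof.

\medskip
For any measurable set $E\subset\R^3$, \eqref{oseen} gives
\[
\int_0^\infty\big\||G_\tau|*\mathbf 1_E\big\|_\infty\,\d\tau\lec\int_0^\infty\min\big(\tau^{-\frac12},|E|\tau^{-2}\big)\,\d\tau=3|E|^{\frac13}.
\]
We apply this to the level sets in $|u|^2=\int_0^\infty\mathbf 1_{\{|u|^2>\mu\}}\,\d\mu$. By \eqref{duhamel}, Tonelli's theorem, and Step~1,
\[
\int_0^1\|w(t)\|_\infty\,\d t\leq\int_0^1\!\!\int_0^\infty\big\||G_\tau|*|u(t')|^2\big\|_\infty\,\d\tau\,\d t'\lec\int_0^1\|u(t')\|_{L^{6,2}}^2\,\d t'\lec A^4.\qedhere
\]
\end{proof}

\section{Barriers for axisymmetric solutions}\label{sec_barriers}

In this section $u$ is a classical axisymmetric solution on $[0,T]$.

\subsection{Decay of the swirl}

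The first barrier is a self-similar profile which is translated in $r$ with speed $m(t)$.

\begin{prop}[Decay of the swirl]\label{prop_swirl}
Suppose that \eqref{speed} holds with $K\geq2$, and let $\gamma\coloneqq\ee^{-3K^2}$. Then, for every $t_*\in[1,T]$,
\[
|\Theta(x,t_*)|\leq4K\gamma^{-1}t_*^{-\gamma/2}(1+r)\qquad\text{for all }x\in\R^3.
\]
\end{prop}

\begin{proof}
For $t\in[0,t_*]$ we set
\[
\ell(t)\coloneqq(1+t_*-t)^{\frac12},\qquad\xi\coloneqq K+\frac1{\ell(t)}\Big(r-\int_t^{t_*}m\Big),
\]
and
\[
W\coloneqq\ell^\gamma h(\xi),\qquad\text{where}\quad h(\xi)\coloneqq1-\ee^{-K\xi}+\gamma\xi.
\]
By \eqref{speed} we have $\xi\geq r/\ell\geq0$, and therefore
\begin{equation}\label{W_lower}
W\geq\gamma\ell^{\gamma-1}r.
\end{equation}

\step{1} We show that $\cL_1W\geq0$ off the axis.

\medskip
As $W$ depends only on $r$ and $t$, we have $\cL_1W=\p_tW+(u_r+\frac1r)\p_rW-\p_r^2W$. Since $\ell'=-\frac1{2\ell}$ and $\p_t\xi=\frac m\ell+\frac{\xi-K}{2\ell^2}$, this becomes
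\[
\cL_1W=\ell^{\gamma-1}\Big(m+u_r+\frac1r\Big)h'+\frac{\ell^{\gamma-2}}2\big(-2h''+(\xi-K)h'-\gamma h\big).
\]
The first term is nonnegative, because $h'>0$ and $|u_r|\leq m$. As for the second, for $\xi\geq0$,
\begin{align*}
-2h''+(\xi-K)h'-\gamma h&=(K^2+K\xi+\gamma)\ee^{-K\xi}+\gamma\big((1-\gamma)\xi-K-1\big)\\
&\geq K^2\ee^{-K\xi}+\gamma\big(\xi/2-K-1\big).
\end{align*}
If $\xi\geq3K$ then $\xi/2\geq K+1$. If $\xi\leq3K$ then $K^2\ee^{-K\xi}\geq K^2\gamma\geq(K+1)\gamma$. In both cases the right-hand side is nonnegative.

\step{2} We compare $\Theta$ with a multiple of $W$.

\medskip
By \eqref{speed} there is $s\in[0,t_*]$ with $m(s)\leq Kt_*^{-1/2}$. Since $\ell(s)\leq(2t_*)^{1/2}$, we have $\ell(s)^{\gamma-1}\geq\frac12t_*^{(\gamma-1)/2}$, and so \eqref{W_lower} gives
\[
|\Theta|\leq Kt_*^{-1/2}r\leq2K\gamma^{-1}t_*^{-\gamma/2}\,W\qquad\text{at time }s.
\]
By \eqref{swirl_pde}, Step~1, and Lemma~\ref{lem_comp}, the bound $|\Theta|\leq2K\gamma^{-1}t_*^{-\gamma/2}W$ persists until time $t_*$. At that time $W=h(K+r)\leq1+\gamma(K+r)\leq2(1+r)$, as required.
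\end{proof}

\subsection{A bound on the angular vorticity}

The operator $\cL_2$ annihilates the function $r$. The second barrier is a bounded modification of this function, which levels off at a distance $R$ that the fluid does not have time to exceed in its motion.

\begin{prop}[A bound on $\omega_\theta$]\label{prop_vort}
Let $0\leq s<t_*\leq T$ and $R>0$ be such that $\int_s^{t_*}m\leq R$ and $t_*-s\leq R^2$. Then
\[
\|\omega_\theta(t_*)\|_\infty\lec B\coloneqq\|\omega(s)\|_\infty+R\|\na\omega(s)\|_\infty+R^2\sup_{t\in[s,t_*]}\|u_\theta(t)\|_\infty\|\na^2u(t)\|_\infty.
\]
\end{prop}

\begin{proof}
We set
\[
\phi(r)\coloneqq\frac r{r+R},\qquad g(t)\coloneqq\exp\int_s^t\Big(\frac{m(t')}R+\frac1{R^2}\Big)\d t',
\]
so that $1\leq g\leq\ee^2$ on $[s,t_*]$. Since $\phi''\leq0$ and $\phi/r-\phi'=r/(r+R)^2$,
\[
\cL_2\phi=-\phi''+\Big(\frac1r-u_r\Big)\frac r{(r+R)^2}\geq\frac{(1-\phi)^2}{R^2}-\frac mR\phi.
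\]
Hence
\[
\cL_2(g\phi)\geq\frac g{R^2}\big(\phi+(1-\phi)^2\big)\geq\frac3{4R^2}.
\]
On the other hand, \eqref{vort_pde} and \eqref{axis}, applied to $\p_3u$, give $|\cL_2\,\omega_\theta|\leq2|u_\theta||\na^2u|\leq2B/R^2$. Applying \eqref{axis} to $\omega$, we also have
\[
|\omega_\theta|=\Big(|\omega_\theta|+R\frac{|\omega_\theta|}r\Big)\phi\leq B\phi\qquad\text{at time }s.
\]
Thus Lemma~\ref{lem_comp} applies with $W=3Bg\phi$, and yields $|\omega_\theta|\leq3\ee^2B$.
\end{proof}

\section{Proof of Theorems~\ref{thm_main} and~\ref{thm_speed}}\label{sec_proof}

\begin{proof}[Proof of Theorem~\ref{thm_speed}]
Let $K\geq2$, let $N\coloneqq\max_{t\in[0,T]}t^{1/2}m(t)$, and suppose that
\begin{equation}\label{N_large}
N>\exp\exp(4K^2).
\end{equation}
We will deduce that $K\lec1$, which proves the theorem. By rescaling we can assume that the maximum is attained at $t_*=N^2$. Then
\[
m(t_*)=1\qquad\text{and}\qquad m\leq2\quad\text{on }[t_*/4,t_*].
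\]
Applying \eqref{smoothing} with $\lambda=2$, we obtain
\begin{equation}\label{unit}
\|u(t)\|_\infty+\|\na u(t)\|_\infty+\|\na^2u(t)\|_\infty\lec1\qquad\text{for }t\in I\coloneqq[t_*/2,t_*].
\end{equation}

\step{1} We show that $\|u_\theta(t)\|_\infty\lec K^{-26}$ for $t\in I$.

\medskip
For such $t$, \eqref{N_large} gives $t^{-\gamma/2}\leq2N^{-\gamma}\leq2\exp(-\ee^{K^2})$. Hence Proposition~\ref{prop_swirl}, \eqref{axis}, and \eqref{unit} imply that
\[
u_\theta^2=|\Theta|\frac{|u_\theta|}r\lec K\ee^{3K^2}\exp(-\ee^{K^2})\Big(\frac{|u_\theta|}r+|u_\theta|\Big)\lec K^{-52}.
\]

\step{2} We show that $\|\omega_\theta(t_*)\|_\infty\lec K^{-10}$.

\medskip
The interval $[t_*-2K^{14},t_*-K^{14}]$ lies in $I$, and by \eqref{speed} it contains a time $s_0$ with $m(s_0)\leq K^{-6}$. We set $s\coloneqq s_0+c_2K^{12}<t_*$. By \eqref{smoothing},
\begin{equation}\label{quiet}
\|\na^iu(s)\|_\infty\lec K^{-6(1+i)}\qquad\text{for }i=0,1,2.
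\end{equation}
Let $R\coloneqq2K^8$. Then $t_*-s\leq2K^{14}\leq R^2$, and $\int_s^{t_*}m\leq R$ by \eqref{speed}. Thus Proposition~\ref{prop_vort}, together with \eqref{quiet}, \eqref{unit}, and Step~1, gives
\[
\|\omega_\theta(t_*)\|_\infty\lec K^{-12}+K^8K^{-18}+K^{16}K^{-26}\lec K^{-10}.
\]

\step{3} We deduce that $K\lec1$.

\medskip
Let $\rho\coloneqq K^9$. We apply $\ee^{\rho^2\Delta}$ to \eqref{duhamel}, which replaces $G_\tau$ by $G_{\tau+\rho^2}$. Using \eqref{oseen}, \eqref{quiet}, and the bound $m\leq2$ on $I$, we find that
\[
\|\ee^{\rho^2\Delta}u(t_*)\|_\infty\lec m(s)+\frac1\rho\int_s^{t_*}m^2\lec K^{-6}+\frac R\rho\lec K^{-1}.
\]
Lemma~\ref{lem_recover} and Steps~1--2 now give
\[
1=\|u(t_*)\|_\infty\lec K^{-1}+K^{-26}+K^9K^{-10}\lec K^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Proposition~\ref{prop_speed}, \eqref{speed} holds with $K=CA^4$, and we can take $C\geq K_0$. Thus Theorem~\ref{thm_speed} gives $m(t)\leq N_0t^{-1/2}$ on $(0,T]$, where $N_0\coloneqq\exp\exp(4C^2A^8)$. Given $j\geq0$ and $t\in(0,T]$, we set $\lambda\coloneqq2N_0t^{-1/2}$ and $s\coloneqq t-c_j\lambda^{-2}$. Then $s\geq t/2$, so $m(s)\leq\lambda$, and \eqref{smoothing} yields
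\[
\|\na^ju(t)\|_\infty\lec_j(2N_0)^{1+j}\,t^{-\frac{1+j}2}.
\]
Since $A\geq1$, this is the claimed bound for a sufficiently large $C_j$.
\end{proof}

\end{document}
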